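\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\CL{\mathcal{L}}
\newcommand\ld{\lambda}
\newcommand\ta{\theta}
\newcommand\vep{\varepsilon}
\newcommand\pl{\partial}
\newcommand\bfI{\mathbf{I}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Lagrangian mean curvature flows from semiconvex potentials]{Entire Lagrangian mean curvature flows\\ from semiconvex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_0$ be a function on $\R^n$ with $D^2u_0\geq-K$. We prove that the mean curvature flow of its gradient graph is a smooth entire graph for all positive time, provided that the eigenvalues of $D^2u_0$ satisfy $\ld_i\ld_j\geq-1-\eta$ in a weak sense, where $\eta=\eta(n,K)>0$. We assume neither differentiability nor an upper bound on the Hessian. The earlier results for two-convex and almost isoclinic graphs require a $C^2$ potential with bounded Hessian and $\ld_i\ld_j\geq-1$. A radial example shows that $-1$ is the best constant that works in every dimension.
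\end{abstract}

\maketitle

\section{Introduction}

The special Lagrangian evolution equation is parabolic at every Hessian, but its solutions need not remain smooth. Long-time existence therefore requires a constraint on the initial Hessian. If the constraint defines a convex set of matrices, rough data can be mollified without violating it. The weakest constraints now known are not convex, and they have been treated for $C^2$ potentials with bounded Hessian. In this paper we remove the regularity assumption and the upper Hessian bound, and we weaken the constraint itself.

Let $\ld_1\geq\dots\geq\ld_n$ be the eigenvalues of $D^2u$, where $n\geq2$. Up to tangential motion, the graph of $Du$ moves by mean curvature in $\R^{2n}$ when
\begin{equation}\label{LMCF}
\frac{\pl u}{\pl t}=\sum_{i=1}^n\arctan\ld_i ,\qquad u(x,0)=u_0(x).
\end{equation}
Smoczyk and Wang \cite{SW02} proved long-time existence for convex potentials on tori. Chau, Chen and He \cite{CCH12} treated entire $C^{1,1}$ data with $\sup|\ld_i|<1$. Chau, Chen and Yuan \cite{CCY13} extended this to $|\ld_i|\leq1+\eta(n)$, and to locally $C^{1,1}$ convex data. Tsai, Tsui and Wang \cite{TTWa,TTWb} considered \emph{$2$-convex} potentials, defined by
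\[
\ld_i+\ld_j\geq0\quad\text{and}\quad 1+\ld_i\ld_j\geq0\qquad(i\neq j).
\]
The main theorem of \cite{TTWb} solves \eqref{LMCF} for all time when $u_0$ is $2$-convex, is $C^2$, and has bounded Hessian. Recently Lee and Wang \cite{LWa,LWb} showed that the first inequality is not needed. They call a Lagrangian \emph{almost isoclinic} if $1+\ld_i\ld_j>0$ in a suitably rotated chart. Their results for entire graphs \cite[Section 3]{LWb} concern $C^2$ potentials with bounded Hessian. They also flow non-graphical submanifolds, which we do not consider.

We call $u_0:\R^n\to\R$ \emph{$K$-semiconvex} if $u_0+K|x|^2/2$ is convex. The graph of its subdifferential is then a Lipschitz submanifold, and an inequality for $\ld_i\ld_j$ is said to hold \emph{weakly} if it holds for almost every tangent plane (Definition \ref{def_weak}). For locally $C^{1,1}$ functions this just means almost everywhere. Our main result is the following, in which $A$ is the second fundamental form of the graph of $Du(\cdot,t)$.

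\begin{thm}\label{thm_main}
For every $n\geq2$ and $K\geq0$ there is an $\eta=\eta(n,K)>0$ with the following property. Let $u_0$ be $K$-semiconvex and satisfy $\ld_i\ld_j\geq-1-\eta$ weakly. Then \eqref{LMCF} has a unique solution $u\in C^0(\R^n\times[0,\infty))\cap C^\infty(\R^n\times(0,\infty))$, and the following hold for $t>0$.
\begin{enumerate}
\item $D^2u\geq-(K+1)\bfI$, and $|\nabla^\ell A|^2\leq c_\ell(n,K)\,t^{-\ell-1}$ for all $\ell\geq0$.
\item If also $D^2u_0\leq\Lambda\bfI$ as distributions, with $\Lambda\geq0$, then $D^2u\leq(2\Lambda+1)\bfI$ and $|D^\ell u|^2\leq c_\ell(n,K,\Lambda)\,t^{2-\ell}$ for all $\ell\geq2$.
\item If $u_0$ satisfies $\ld_i\ld_j\geq-1$ weakly, then $\ld_i\ld_j\geq-1$ and $D^2u\geq-K\bfI$. If $u_0$ is weakly $2$-convex, then $u(\cdot,t)$ is $2$-convex.
\end{enumerate}
\end{thm}

Replacing $u$ by $-u$ gives the corresponding theorem for semiconcave data. A $2$-convex Hessian has $\ld_n\geq-1$: if $\ld_n<0$, then $\ld_n^2\leq\ld_{n-1}|\ld_n|\leq1$. So the theorem of \cite{TTWb} is a special case, and it extends as follows.

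\begin{cor}
Let $u_0\in C^{1,1}_{\rm loc}(\R^n)$ be $2$-convex almost everywhere, with no restriction on its growth. Then \eqref{LMCF} has a unique solution for all time. For $t>0$ it is smooth and $2$-convex, and $|\nabla^\ell A|^2\leq c_\ell(n)\,t^{-\ell-1}$.
\end{cor}

Under the hypotheses of Theorem \ref{thm_main}, a graph that is asymptotic to a cone converges after rescaling to a self-expander (Theorem \ref{thm_expander}). The next result shows that $\eta$ has to depend on the dimension. The same is true of the constant in \cite{CCY13}.

\begin{thm}[see Theorem \ref{thm_example}]\label{thm_sharp}
Fix $K>0$. For all large $n$ there is a smooth function $u_0$ on $\R^n$ with bounded Hessian, $D^2u_0\geq-K\bfI$ and $\ld_i\ld_j\geq-1-C(K)n^{-1/3}$, for which \eqref{LMCF} has no smooth solution for all time.
\end{thm}

There are two new ingredients in the proof of Theorem \ref{thm_main}. The first is a continuity method along the family $au_0$, $0<a\leq1$. The flow starting from $au_0$ supplies the smooth approximations that are needed to start the flow from a slightly larger multiple of $u_0$. This settles the case $\ld_i\ld_j\geq-1$ for $C^{1,1}$ data. Once rough data are available, a compactness argument of Chau, Chen and Yuan \cite{CCY13} carries us past the value $-1$. The second ingredient is Proposition \ref{prop_E}, which produces subsolutions slightly outside the almost isoclinic region. It keeps the flow graphical when the Hessian is unbounded. The use of a rotation and the strong maximum principle for unbounded Hessians also comes from \cite{CCY13}, where the data are convex.

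Our $\eta$ is obtained by compactness and is not explicit. We do not know whether the remaining one-sided Hessian bound can be dropped.

Section 2 describes the geometry of semiconvex potentials. Section 3 collects known facts about the flow, and Section 4 derives the evolution inequalities. Theorem \ref{thm_main} is proved in Section 5. Section 6 treats self-expanders, and Section 7 contains the example.

\section{The Lagrangian Geometry of a Semiconvex Potential}

We write $|B|$ for the operator norm of a symmetric matrix $B$, and we call $\ta_i=\arctan\ld_i$ its \emph{angles}. They satisfy
\begin{equation}\label{cos}
\cos(\ta_i-\ta_j)=(1+\ld_i\ld_j)\cos\ta_i\cos\ta_j .
\end{equation}
Thus $\ld_i\ld_j\geq-1$ for all $i\neq j$ if and only if $\ta_1-\ta_n\leq\pi/2$. For $M,\gamma>0$, let
\[
\CC(M,\gamma)=\{v\in C^{1,1}_{\rm loc}(\R^n):\ |D^2v|\leq M\ \text{ and }\ \ld_i\ld_j\geq-\gamma\ \text{ a.e., for all } i\neq j\}.
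\]
The products $\ld_i\ld_j$, $i<j$, are the eigenvalues of the endomorphism $\wedge^2D^2v$ of $\wedge^2\R^n$, whose entries are the $2\times2$ minors of $D^2v$. Hence the classical weak continuity of minors (see \cite{Ball77}) applies.

\begin{lem}\label{lem_minors}
Suppose that $|D^2v_k|\leq M$ and $v_k\to v$ locally uniformly. Then $D^2v_k\to D^2v$ and $\wedge^2D^2v_k\to\wedge^2D^2v$ weakly-$*$ in $L^\infty$. In particular, if $v_k\in\CC(M,\gamma_k)$ and $\gamma_k\to\gamma$, then $v\in\CC(M,\gamma)$.
\end{lem}

\begin{proof}
The Hessians converge weakly-$*$ and the gradients converge locally uniformly. So we can pass to the limit in $v_{ia}v_{jb}-v_{ib}v_{ja}=\pl_a(v_iv_{jb})-\pl_b(v_iv_{ja})$. The inequality $\wedge^2D^2v_k+\gamma_k\bfI\geq0$ survives a weak limit.
\end{proof}

We next recall the Lewy--Yuan rotation \cite{Yuan02}, in the form given by Chen, Shankar and Yuan \cite{CSY23}. Given $K\geq0$, set
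\begin{equation}\label{constants}
\beta=\arctan K,\quad \sigma=\frac\pi4-\frac\beta2,\quad c=\cos\sigma,\quad s=\sin\sigma,\quad M=\frac cs=\tan(\beta+\sigma).
\end{equation}
Let $u$ be $K$-semiconvex. The function $su+c|x|^2/2$ is uniformly convex, with modulus $c-sK>0$. Let $w$ be its Legendre transform, and define $\bar u$:
\begin{equation}\label{rotation}
w=\Big(su+\frac c2|x|^2\Big)^*,\qquad \bar u(\bar x)=\frac1s\Big(\frac c2|\bar x|^2-w(\bar x)\Big).
\end{equation}
Then $0\leq D^2w\leq(c-sK)^{-1}\bfI$, and hence $|D^2\bar u|\leq M$. Since $u$ is finite everywhere, $w$ is superlinear and $Dw$ maps $\R^n$ onto $\R^n$.

Let $L_u=\{(x,y):y\in\pl u(x)\}$ be the graph of the subdifferential. By Legendre duality, $(x,y)\in L_u$ if and only if $x=Dw(cx+sy)$. Equivalently, $-sx+cy=D\bar u(cx+sy)$. Thus $L_u=e^{\sqrt{-1}\sigma}L_{\bar u}$ in $\mathbb C^n$. At almost every point, the tangent plane of $L_u$ is spanned by vectors $e^{\sqrt{-1}\ta_i}a_i$, where $\{a_i\}$ is an orthonormal basis of $\R^n$ and
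\[
\ta_i=\bar\ta_i+\sigma\in[-\beta,\pi/2].
\]
Here $\bar\ta_i$ are the angles of $D^2\bar u$. The numbers $\ta_i$ are determined by the tangent plane, and the value $\pi/2$ corresponds to a vertical direction.

\begin{defn}\label{def_weak}
A semiconvex function $u$ satisfies $\ld_i\ld_j\geq-\gamma$ \emph{weakly} if
\begin{equation}\label{weak}
\sin\ta_i\sin\ta_j+\gamma\cos\ta_i\cos\ta_j\geq0\qquad(i\neq j)
\end{equation}
almost everywhere on $L_u$. It is \emph{weakly $2$-convex} if \eqref{weak} with $\gamma=1$ and $\ta_i+\ta_j\geq0$ $(i\neq j)$ both hold almost everywhere on $L_u$.
\end{defn}

If $u\in C^{1,1}_{\rm loc}$, then $x\mapsto cx+sDu(x)$ is locally bi-Lipschitz and $\tan\ta_i=\ld_i$, so these are the usual conditions almost everywhere. In terms of $\bar u$, condition \eqref{weak} reads
\begin{equation}\label{weak2}
\wedge^2(s\bfI+cD^2\bar u)+\gamma\wedge^2(c\bfI-sD^2\bar u)\geq0 .
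\end{equation}

\section{The Lagrangian Mean Curvature Flow}

A \emph{solution} of \eqref{LMCF} will always be continuous for $t\geq0$ and smooth for $t>0$. Every solution satisfies
\begin{equation}\label{speed}
|u(x,t)-u(x,t')|\leq \frac{n\pi}2|t-t'| .
\end{equation}
Uniqueness is due to Chen and Pang \cite{CP09}. For smooth solutions the proof is short.

\begin{lem}\label{lem_comparison}
If $u,v$ are solutions on $\R^n\times[0,T]$ and $u_0\leq v_0$, then $u\leq v$.
\end{lem}

\begin{proof}
By \eqref{speed}, $u-v-\vep(|x|^2+(2n+1)t)$ attains its maximum for each $\vep>0$. At a maximum point with $t>0$ we would have $D^2u\leq D^2v+2\vep\bfI$, so that $(2n+1)\vep\leq \pl_t(u-v)\leq2n\vep$. Hence the maximum occurs at $t=0$. Let $\vep\to0$.
\end{proof}

Call a smooth function on $\R^n$ \emph{tame} if each of its derivatives of order at least two is bounded. We quote two results.

\begin{prop}[{\cite[Proposition 2.1 and its proof]{CCY13}}]\label{prop_short}
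If $u_0$ is tame, then \eqref{LMCF} has a solution on $\R^n\times[0,T]$ for some $T>0$. Each $u(\cdot,t)$ is tame, and $D^2u$ is bounded and uniformly continuous on $\R^n\times[0,T]$.
\end{prop}

We denote by $[0,T_*)$ the maximal interval such that these properties hold on $[0,T]$ for all $T<T_*$.

\begin{thm}[{Nguyen--Yuan \cite[Theorem 1.1]{NY11}; see also \cite[Theorem 2.1]{CCY13}}]\label{thm_NY}
Let $u$ be a smooth solution of the equation in \eqref{LMCF} on $B_1\times[-1,0]$. Suppose that $|D^2u|\leq M$ and $3+\ld_i^2+2\ld_i\ld_j\geq0$ for all $i,j$. Then on $B_{1/2}\times[-1/4,0]$, the functions $\pl_tu$ and $D^2u$ are Lipschitz for the parabolic distance, with a constant depending only on $n$ and $M$.
\end{thm}

We call a solution \emph{$M$-controlled} if $u(\cdot,t)\in\CC(M,5/4)$ for all $t>0$ in its time interval, and \emph{controlled} if this holds for some $M$.

\begin{cor}\label{cor_basic}
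\begin{enumerate}
\item An $M$-controlled solution satisfies $|D^\ell u|^2\leq c_\ell(n,M)\,t^{2-\ell}$ for all $\ell\geq2$.
\item Let $u^k$ be $M$-controlled solutions on $[0,T]$ whose initial values converge locally uniformly to $u_0$. Then $u^k$ converges to the solution with initial value $u_0$, locally uniformly on $\R^n\times[0,T]$ and locally smoothly on $\R^n\times(0,T]$.
\item If $u_0$ is tame and its solution is controlled on $[0,T_*)$, then $T_*=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm_NY} to parabolic cylinders of radius $\sqrt{t/2}$ rescaled to unit size, and then apply the Schauder estimates to the differentiated equation. Part (ii) follows from (i), \eqref{speed}, the Arzel\`a--Ascoli theorem and Lemma \ref{lem_comparison}. If $T_*<\infty$ in (iii), then by (i) the solution extends smoothly to time $T_*$ and $u(\cdot,T_*)$ is tame. Proposition \ref{prop_short} continues it further, which is a contradiction.
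\end{proof}

The initial value of a controlled solution has bounded Hessian. The next lemma shows that this Hessian is attained almost everywhere.

\begin{lem}\label{lem_trace}
If $u$ is controlled, then $D^2u(x,t)\to D^2u_0(x)$ as $t\to0$ for almost every $x$.
\end{lem}

\begin{proof}
By Rademacher's theorem, $Du_0$ is differentiable at almost every $x$. Fix such a point, and consider the uniformly controlled solutions
\[
u^t(y,\tau)=t^{-1}\big[u(x+\sqrt t\,y,t\tau)-u_0(x)-\sqrt t\,Du_0(x)\cdot y\big],\qquad 0\leq\tau\leq1 .
\]
Their initial values converge to $q(y)=\frac12\langle D^2u_0(x)y,y\rangle$. The solution starting from $q$ is $q$ plus a multiple of $\tau$. By Corollary \ref{cor_basic}(ii), $D^2u(x,t)=D^2u^t(0,1)\to D^2q$.
\end{proof}

\section{Two Evolution Inequalities}

Let $g=\bfI+(D^2u)^2$ be the induced metric, and let $\CL=\pl_t-g^{ij}\pl_i\pl_j$. This is the heat operator $\pl_t-\Delta$ of the parametric mean curvature flow, written in the coordinates $x$. At a point where $D^2u$ is diagonal, the second fundamental form has the fully symmetric components $h_{ijk}=\sqrt{g^{ii}g^{jj}g^{kk}}\,u_{ijk}$.

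We first recall the evolution of the angles; compare \cite[Lemma 4.1]{CCY13}. Differentiating \eqref{LMCF} twice gives
\[
\CL u_{ab}=-\sum_{i,j}(\ld_i+\ld_j)g^{ii}g^{jj}u_{ija}u_{ijb}.
\]
Suppose that the eigenvalues are distinct. Then $\pl_k\ld_i=u_{iik}$ and $\pl_k^2\ld_i=u_{iikk}+2\sum_{j\neq i}u_{ijk}^2/(\ld_i-\ld_j)$. Therefore $\sqrt{g^{kk}}\,\pl_k\ta_i=h_{iik}$, and
\begin{align*}
\CL\ta_i&=-2\sum_{j,k}\ld_jh_{ijk}^2-2\sum_{j\neq i}\sum_k\frac{1+\ld_j^2}{\ld_i-\ld_j}h_{ijk}^2+2\ld_i\sum_kh_{iik}^2\\
&=-2\sum_{j\neq i}\cot(\ta_i-\ta_j)\sum_kh_{ijk}^2 .
\end{align*}
For a symmetric function $\Phi\in C^2(\R^n)$, it follows that
\begin{equation}\label{evol}
-\CL\,\Phi(\ta)=\sum_{k}\sum_{i,j}\Phi_{ij}h_{iik}h_{jjk}+2\sum_{i<j}(\Phi_i-\Phi_j)\cot(\ta_i-\ta_j)\sum_kh_{ijk}^2 .
\end{equation}

By \cite{Ball84}, $\Phi(\ta)$ is a $C^2$ function of the matrix $D^2u$, even where eigenvalues coincide. By the chain rule and the formula for $\CL u_{ab}$, the quantity $\CL\,\Phi(\ta)$ is a continuous function of the pair $(D^2u,D^3u)$, and \eqref{evol} is an algebraic identity for this function. So it suffices to check the inequalities below when $\ta_1>\dots>\ta_n$.

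The first inequality is an instance of Wang's principle that convex functions of the Gauss map are subsolutions \cite{Wang03}. The convexity of the almost isoclinic region is a main point of \cite{LWa}.

\begin{prop}\label{prop_convex}
If $\Phi\in C^2(\R^n)$ is symmetric and convex, then $\CL\,\Phi(\ta)\leq0$ wherever $\ta_1-\ta_n\leq\pi/2$.
\end{prop}

\begin{proof}
Symmetry and convexity give $\Phi_1\geq\dots\geq\Phi_n$. Thus both sums in \eqref{evol} are nonnegative.
\end{proof}

When $\ta_1-\ta_n>\pi/2$, some of the cotangents are negative. We compensate for them with a correction that vanishes on $[0,\pi/2]^n$. Let $\psi(\tau)=\max\{\tau,0\}^{5/2}$, and define
\[
E(\ta)=\sum_{i,j}\psi\Big(\ta_i-\ta_j-\frac\pi2\Big)+\sum_i\Big[\psi\Big(\ta_i-\frac\pi2\Big)+\psi(-\ta_i)\Big].
\]
This function is nonnegative, symmetric, convex and $C^2$. Note that \eqref{evol} remains valid if one constant is added to all the angles.

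\begin{prop}\label{prop_E}
For each $\vep\in(0,1]$ there is a $\delta_1=\delta_1(n,\vep)>0$ such that the following holds. Let $f\in C^2(\R^n)$ be symmetric and convex, with $|f_i|\leq1$. Let $\sigma\in[0,\pi/2]$, and set $\ta_i=\arctan\ld_i+\sigma$. Then $\CL(f+\vep E)(\ta)\leq0$ wherever $\ta_1-\ta_n\leq\pi/2+\delta_1$.
\end{prop}

\begin{proof}
Let $\Phi=f+\vep E$. We have $0\leq\Phi_i-\Phi_j\leq C_0=C_0(n)$ for $i<j$. Call a pair $i<j$ \emph{bad} if $\kappa_{ij}=\ta_i-\ta_j-\pi/2$ is positive. Only bad pairs give negative terms in \eqref{evol}. For such a pair, $\cot(\ta_i-\ta_j)=-\tan\kappa_{ij}\geq-2\kappa_{ij}$ if $\delta_1\leq1$.

{\it Step 1.~Terms with a repeated index.}
The terms of the second sum in \eqref{evol} with $k\in\{i,j\}$ add up to at least
\begin{equation}\label{badterms}
-4C_0\sum_{\rm bad}\kappa_{ij}(h_{iij}^2+h_{jji}^2).
\end{equation}
For a bad pair, one of the numbers $\ta_i-\pi/2$ and $-\ta_j$ is at least $\kappa_{ij}/2$. Since $\psi''(\kappa/2)\geq2\sqrt\kappa$, there is an $l\in\{i,j\}$ such that, for all $v\in\R^n$,
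\[
D^2E(v,v)\geq2\sqrt{\kappa_{ij}}\,\big[(v_i-v_j)^2+v_l^2\big]\geq\tfrac23\sqrt{\kappa_{ij}}\,(v_i^2+v_j^2).
\]
Average this over the bad pairs. The first sum in \eqref{evol} is then at least
\[
\frac{2\vep}{3n^2}\sum_{\rm bad}\sqrt{\kappa_{ij}}\sum_k(h_{iik}^2+h_{jjk}^2).
\]
This absorbs \eqref{badterms} when $\delta_1$ is small.

{\it Step 2.~Terms with three distinct indices.}
Let $i<k<j$, and put $d=\ta_k-\ta_j$ and $d'=\ta_i-\ta_k$. The total coefficient of $h_{ijk}^2$ in \eqref{evol} is $2P$, where
\[
P=(\Phi_i-\Phi_k)\big[\cot d'+\cot(d+d')\big]+(\Phi_k-\Phi_j)\big[\cot d+\cot(d+d')\big].
\]
Clearly $P\geq0$ unless $\kappa=\kappa_{ij}>0$. In that case the two brackets equal $\tan(d-\kappa)-\tan\kappa$ and $\tan(d'-\kappa)-\tan\kappa$. Both are at least $-4\kappa$, and both are nonnegative if $d,d'\geq2\kappa$.

Suppose that $d<2\kappa$. The second bracket is $\cot d-\tan\kappa$, which is at least $1/(2d)$ for small $\delta_1$. For each $m$, the derivative $E_m$ is the value at $\tau=\ta_m$ of
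\[
\sum_l\Big[\psi'\Big(\tau-\ta_l-\frac\pi2\Big)-\psi'\Big(\ta_l-\tau-\frac\pi2\Big)\Big]+\psi'\Big(\tau-\frac\pi2\Big)-\psi'(-\tau).
\]
Each term here is nondecreasing in $\tau$. Keeping only the term $-\psi'(\ta_i-\tau-\pi/2)$, we find
\[
E_k-E_j\geq\psi'(\kappa)-\psi'(\kappa-d)\geq\tfrac52\big[\kappa^{3/2}-(\kappa-d/2)^{3/2}\big]\geq\sqrt\kappa\,d .
\]
Since $f_k\geq f_j$, it follows that $P\geq\vep\sqrt\kappa/2-4C_0\kappa$, which is nonnegative for small $\delta_1$. If $d'<2\kappa$, the term $\psi'(\tau-\ta_j-\pi/2)$ gives $E_i-E_k\geq\sqrt\kappa\,d'$, and we conclude in the same way.
\end{proof}

\section{Long-Time Existence}

\subsection{A Maximum Principle}

The Hessian of our data is defined only almost everywhere. Huisken's monotonicity formula gives a maximum principle that ignores null sets at the initial time.

\begin{lem}\label{lem_max}
Let $u$ be a controlled solution on $[0,T]$. Let $\Phi$ be a locally uniform limit of symmetric functions $\Phi^k\in C^2(\R^n)$ that satisfy $\CL\,\Phi^k(\ta)\leq0$ for $t>0$. Set $\phi=\Phi(\ta)$ and $m=\esssup\phi(\cdot,0)$. Then $\phi\leq m$ for $t>0$. If equality holds at some point with $t>0$, then $\phi(\cdot,0)=m$ almost everywhere.
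\end{lem}

\begin{proof}
Define $\phi^k$ and $m_k$ from $\Phi^k$ in the same way, and let $\chi=\max\{\phi^k-m_k,0\}^3$. This is a bounded nonnegative function with $\CL\chi\leq0$. Fix $(x_0,t_0)$ with $t_0>0$, and let $z_0=(x_0,Du(x_0,t_0))$. The weighted monotonicity formula \cite{Hui90,EH89} gives, for $0<t<t_0$,
\[
\chi(x_0,t_0)\leq\int_{\R^n}\chi(x,t)\,\frac{e^{-|(x,Du(x,t))-z_0|^2/(4(t_0-t))}}{(4\pi(t_0-t))^{n/2}}\,\sqrt{\det g}\;dx .
\]
The formula applies to these noncompact graphs because of the bounds in Corollary \ref{cor_basic}(i). For $t\leq t_0/2$ the integrand is at most $Ce^{-|x-x_0|^2/(4t_0)}$. By Lemma \ref{lem_trace}, it tends to $0$ almost everywhere as $t\to0$. Hence $\phi^k\leq m_k$, and letting $k\to\infty$ gives $\phi\leq m$.

Suppose that $\phi(x_0,t_0)=m$. On a cylinder $B_R(x_0)\times[\tau,t_0]$ with $\tau>0$, solve $\CL h=0$ with $h=\phi$ on the parabolic boundary. Comparing with $\phi^k$ and letting $k\to\infty$, we get $\phi\leq h\leq m$. The strong maximum principle forces $h\equiv m$, so $\phi(\cdot,\tau)=m$ on $B_R(x_0)$. Let $R\to\infty$ and $\tau\to0$, and use Lemma \ref{lem_trace}.
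\end{proof}

A symmetric convex function is a locally uniform limit of smooth ones, by radial mollification. So Proposition \ref{prop_convex} has the following consequence.

\begin{cor}\label{cor_preserve}
Let $u$ be a controlled solution with $\ta_1-\ta_n\leq\pi/2$ for $t>0$. Then any almost everywhere upper bound at $t=0$ for one of the functions
\[
\ta_1,\qquad-\ta_n,\qquad\ta_1-\ta_n,\qquad-\ta_{n-1}-\ta_n
\]
holds everywhere for $t>0$.
\end{cor}

\subsection{Smooth Initial Condition}

The smooth almost isoclinic case is known \cite{LWb}. We include the proof in the form that we need.

\begin{prop}\label{prop_smooth}
Let $u_0\in\CC(M,\gamma)$ be tame, with $\gamma<1$. Then \eqref{LMCF} has a solution for all time, and it stays in $\CC(M,1)$.
\end{prop}

\begin{proof}
The function $\omega(t)=\sup_x(\ta_1-\ta_n)$ is continuous on $[0,T_*)$, and $\omega(0)<\pi/2$ by \eqref{cos}. If $\omega\leq\pi/2$ on $[0,T]$, then Corollary \ref{cor_preserve} gives $\omega\leq\omega(0)$ and $|D^2u|\leq M$ on $[0,T]$. By continuity these bounds hold on all of $[0,T_*)$. Corollary \ref{cor_basic}(iii) now gives $T_*=\infty$.
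\end{proof}

\subsection{$C^{1,1}$ Initial Condition}

The set $\CC(M,1)$ is not convex when $M>1$, and mollification is not available. We use instead the fact that it is star-shaped.

\begin{thm}\label{thm_C11}
If $u_0\in\CC(M,1)$, then \eqref{LMCF} has a solution for all time, and it stays in $\CC(M,1)$.
\end{thm}

\begin{proof}
Let $G$ be the set of $a\in(0,1]$ for which the solution starting from $au_0$ exists for all time and stays in $\CC(M,1)$. By Corollary \ref{cor_basic}(ii), $G$ is closed in $(0,1]$.

{\it Step 1.~$G$ is not empty.}
Let $a\in(0,1]$ satisfy $aM<1$. The mollifications of $au_0$ are tame and lie in $\CC(aM,a^2M^2)$. Proposition \ref{prop_smooth} and Corollary \ref{cor_basic}(ii) show that $a\in G$.

{\it Step 2.~The maximum of $G$ is $1$.}
Suppose that $a\in G$ and $a<1$, and let $v$ be the solution starting from $au_0$. By \eqref{cos}, its initial value satisfies almost everywhere
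\[
|D^2v|\leq aM,\qquad \cos(\ta_1-\ta_n)\geq\vep:=\frac{1-a^2}{1+M^2}.
\]
By Corollary \ref{cor_preserve}, both inequalities hold for all $t>0$. Using \eqref{cos} again, we get $1+\ld_i\ld_j\geq\vep$. Thus $v(\cdot,\tau)\in\CC(aM,1-\vep)$ for all $\tau>0$.

Choose $\mu>1$ with $\mu a\leq1$ and $\gamma:=\mu^2(1-\vep)<1$. The functions $\mu v(\cdot,\tau)$ lie in $\CC(M,\gamma)$, and they are tame by Corollary \ref{cor_basic}(i). By Proposition \ref{prop_smooth}, each of them is the initial value of a solution that stays in $\CC(M,1)$ for all time. They converge uniformly to $\mu au_0$ as $\tau\to0$, by \eqref{speed}. Hence $\mu a\in G$ by Corollary \ref{cor_basic}(ii), and $a$ is not the maximum of $G$.
\end{proof}

As a by-product we obtain an approximation theorem for this nonconvex constraint.

\begin{cor}\label{cor_approx}
For all $M,\gamma>0$, each $u_0\in\CC(M,\gamma)$ is a uniform limit of tame functions in $\CC(M,\gamma)$.
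\end{cor}

\begin{proof}
Let $v$ be the solution starting from $u_0/\sqrt\gamma\in\CC(M/\sqrt\gamma,1)$. Take $\sqrt\gamma\,v(\cdot,\tau)$ and let $\tau\to0$.
\end{proof}

\subsection{Beyond the Almost Isoclinic Condition}

The next proof follows the scheme of \cite[Proposition 2.2]{CCY13}. The initial value of the blow-up limit is only $C^{1,1}$, so Theorem \ref{thm_C11} is needed even for smooth data.

\begin{thm}\label{thm_beyond}
For all $M>0$ and $\delta\in(0,1/4]$ there is an $\eta_0=\eta_0(n,M,\delta)>0$ such that the following holds. If $u_0\in\CC(M,1+\eta_0)$, then \eqref{LMCF} has a solution for all time, and it stays in $\CC(M+\delta,1+\delta)$.
\end{thm}

\begin{proof}
By Corollary \ref{cor_approx} and Corollary \ref{cor_basic}(ii), it suffices to consider tame data. For a symmetric matrix $B$, put
\[
N(B)=\max\Big\{|B|-M,\ -1-\min_{i\neq j}\ld_i\ld_j\Big\}.
\]
Suppose that the conclusion fails for tame functions $u_0^k\in\CC(M,1+1/k)$, where $k>1/\delta$. Let $u^k$ be the corresponding solutions. The function $\sup_xN(D^2u^k(x,t))$ is continuous in $t$, and it is less than $\delta$ at $t=0$. By Corollary \ref{cor_basic}(iii), it must reach $\delta$ at some first time $t_k>0$. Choose $x_k$ with $N(D^2u^k(x_k,t_k))\geq\delta/2$, and set
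\[
v^k(y,\tau)=t_k^{-1}\big[u^k(x_k+\sqrt{t_k}\,y,t_k\tau)-u^k_0(x_k)-\sqrt{t_k}\,Du^k_0(x_k)\cdot y\big].
\]
These are $(M+\delta)$-controlled solutions on $[0,1]$. Along a subsequence, their initial values converge locally uniformly to some $v_0$, and $v_0\in\CC(M,1)$ by Lemma \ref{lem_minors}. By Corollary \ref{cor_basic}(ii), the solution $v$ starting from $v_0$ has $N(D^2v(0,1))\geq\delta/2$. But Theorem \ref{thm_C11} and uniqueness give $N(D^2v)\leq0$, a contradiction.
\end{proof}

\subsection{Semiconvex Initial Condition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Uniqueness follows from Lemma \ref{lem_comparison}. We use the constants in \eqref{constants}. Let $\vep=1/(8n^2)$, and let $\delta_1$ be given by Proposition \ref{prop_E}. Choose $\delta\in(0,1/4]$ with $\arcsin\delta\leq\delta_1$ and $\beta+\delta\leq\arctan(K+1)$. Set
\[
\eta=\min\Big\{1,\ \frac{\eta_0(n,M,\delta)}{1+M^2}\Big\}.
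\]

{\it Step 1.~The rotated flow.}
Define $w_0$ and $\bar u_0$ from $u_0$ by \eqref{rotation}. Condition \eqref{weak} with $\gamma=1+\eta$ gives $\cos(\ta_i-\ta_j)\geq-\eta$. The rotation does not change differences of angles, so $\bar u_0\in\CC(M,1+\eta_0)$ by \eqref{cos}. Let $\bar u$ be the solution given by Theorem \ref{thm_beyond}, and put $\ta_i=\bar\ta_i+\sigma$ for all $t$. Since $\bar u$ stays in $\CC(M+\delta,1+\delta)$, we have
\begin{equation}\label{range}
\ta_1-\ta_n\leq\frac\pi2+\delta_1,\qquad \ta_n\geq-\beta-\delta .
\end{equation}

{\it Step 2.~There are no vertical directions for $t>0$.}
Consider
\[
\phi=\ta_1-\frac\pi2+\vep E(\ta).
\]
As $p\to\infty$, the functions $p^{-1}\log\sum_ie^{p\ta_i}$ converge uniformly to $\ta_1=\max_i\ta_i$. They are symmetric and convex, and their partial derivatives lie in $[0,1]$. By \eqref{range} and Proposition \ref{prop_E}, Lemma \ref{lem_max} applies to $\phi$ on the solution $\bar u$.

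At $t=0$, write $a=\pi/2-\ta_1\geq0$ and $b=\max\{-\ta_n,0\}<\pi/2$. We claim that $b\leq2a$ almost everywhere. This is clear if $b=0$ or $a\geq\pi/4$. Otherwise \eqref{weak} gives $\tan b\leq(1+\eta)\tan a\leq\tan2a$, which proves the claim. At most $n^2$ terms of $E$ are nonzero, and each is at most $b^{5/2}\leq2b$. Hence $E\leq4n^2a$, and
\begin{equation}\label{phi0}
\phi(\cdot,0)\leq-a/2\leq0\qquad\text{almost everywhere.}
\end{equation}

Thus $\phi\leq0$ for $t>0$. If $\phi$ vanished at some point with $t>0$, then Lemma \ref{lem_max} and \eqref{phi0} would give $a=0$ almost everywhere. Since $D^2w_0=c\bfI-sD^2\bar u_0$, this would mean that $\det D^2w_0=0$ almost everywhere. The area formula rules this out, because the Lipschitz map $Dw_0$ is onto $\R^n$. Therefore $\phi<0$ for $t>0$, and in particular $\ta_1<\pi/2$.

{\it Step 3.~Rotating back.}
Let $w=c|\bar x|^2/2-s\bar u$. By Step 2, $D^2w>0$ for $t>0$. By \eqref{speed}, $|w-w_0|\leq n\pi t/2$, so $w(\cdot,t)$ is superlinear. Hence $Dw(\cdot,t)$ is a diffeomorphism of $\R^n$ for $t>0$. The spatial Legendre transform $w^*$ is therefore smooth in $(x,t)$ for $t>0$, and $|w^*-w_0^*|\leq n\pi t/2$. Define
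\[
u=\frac1s\Big(w^*-\frac c2|x|^2\Big)+n\sigma t .
\]
This function is continuous up to $t=0$, where it equals $u_0$. At $x=Dw(\bar x,t)$ we have $D^2w^*=(D^2w)^{-1}$ and $\pl_tw^*=-\pl_tw=s\,\pl_t\bar u$. So the eigenvalues of $D^2u$ are $\tan\ta_i$, and $\pl_tu=\sum_i\bar\ta_i+n\sigma=\sum_i\ta_i$. Thus $u$ solves \eqref{LMCF}.

{\it Step 4.~Estimates.}
The lower Hessian bound in (i) follows from \eqref{range}. The graphs of $Du$ and $D\bar u$ are congruent, so the curvature bounds follow from Corollary \ref{cor_basic}(i) applied to $\bar u$.

In case (ii), we have $a\geq a_0:=\pi/2-\arctan\Lambda$ almost everywhere at $t=0$. By \eqref{phi0} and Lemma \ref{lem_max}, $\ta_1\leq\pi/2-a_0/2$ for $t>0$. That is, $\ld_1\leq\Lambda+\sqrt{1+\Lambda^2}\leq2\Lambda+1$. So $(D^2w)^{-1}$ is uniformly bounded. At $t=1$, the bounds on the derivatives of $Dw$ then give bounds on the derivatives of its inverse $Dw^*$. The estimates at other times follow by parabolic scaling, which preserves the hypotheses.

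In case (iii), $\bar u_0\in\CC(M,1)$. By Theorem \ref{thm_C11} and uniqueness, $\ta_1-\ta_n\leq\pi/2$ for all $t$. Corollary \ref{cor_preserve}, applied to $\bar u$, shows that the inequalities $\ta_n\geq-\beta$ and $\ta_{n-1}+\ta_n\geq0$ persist if they hold initially. These are the remaining assertions.
\end{proof}

\section{Convergence to Self-Expanders}

The following theorem extends the corresponding results of \cite{CCH12,TTWb}. The limiting cone need not be smooth away from its vertex.

\begin{thm}\label{thm_expander}
Let $u_0$ and $u$ be as in Theorem \ref{thm_main}. Suppose that $\mu^{-2}u_0(\mu x)$ has a finite limit $U_0(x)$ for each $x$ as $\mu\to\infty$. Then $U_0$ also satisfies the hypotheses of Theorem \ref{thm_main}, and its solution satisfies $U(x,t)=t\,U(x/\sqrt t,1)$. Moreover, $\mu^{-2}u(\mu x,\mu^2t)\to U(x,t)$ in $C^\infty_{\rm loc}(\R^n\times(0,\infty))$.
\end{thm}

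\begin{proof}
The solutions $u^\mu=\mu^{-2}u(\mu x,\mu^2t)$ have initial values $u_0^\mu$ that satisfy the same hypotheses as $u_0$. The functions $su_0^\mu+c|x|^2/2$ are uniformly convex with a common modulus, and they converge pointwise. Hence they converge locally uniformly, and so do their Legendre transforms. Thus $U_0$ is $K$-semiconvex and $\bar u_0^\mu\to\bar U_0$ locally uniformly. By Lemma \ref{lem_minors}, inequality \eqref{weak2} passes to the limit, so Theorem \ref{thm_main} applies to $U_0$.

By Corollary \ref{cor_basic}(ii), $\bar u^\mu\to\bar U$ locally smoothly for $t>0$. So the diffeomorphisms $Dw^\mu$ of Step 3 above converge locally smoothly to the diffeomorphism associated with $U$. Their inverses then converge locally smoothly as well, and hence so do the functions $u^\mu$. Finally, $U_0$ is homogeneous of degree two, and uniqueness shows that $U$ is self-similar.
\end{proof}

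In particular, every function that is homogeneous of degree two and satisfies the hypotheses of Theorem \ref{thm_main} is the initial value of a smooth self-expander.

\section{Dependence on the Dimension}

Singularities of equivariant Lagrangian flows were constructed by Neves \cite{Nev07}. It is also known that Lagrangian graphs need not remain graphical; to our knowledge this was first observed by Neves and Yuan. What we add is that in high dimension the failure occurs arbitrarily close to the almost isoclinic region.

\begin{thm}\label{thm_example}
Let $K,\Lambda>0$ satisfy $\arctan K+\arctan\Lambda=\pi/2+2\vep$ with $\vep>0$. Suppose that $n\vep\tan^2\vep\geq\pi$. Then there are a tame radial function $u_0$ on $\R^n$ with $-K\bfI\leq D^2u_0\leq\Lambda\bfI$, and a time $T<\infty$, such that \eqref{LMCF} has no solution on $\R^n\times[0,T]$.
\end{thm}

\begin{proof}
{\it Step 1.~The initial condition.}
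Let
\[
v_0(x)=-\frac K2|x|^2+\frac{K+\Lambda}2\max\{|x|-1,0\}^2 .
\]
This function is $C^{1,1}$, and $-K\bfI\leq D^2v_0\leq\Lambda\bfI$. For $-K\leq q<\Lambda$, we have
\[
\min_x\Big(v_0-\frac q2|x|^2\Big)=\frac{K+\Lambda}2-\frac{(K+\Lambda)^2}{2(\Lambda-q)} .
\]
Let $\vartheta=\arctan\Lambda$. For $j=0,1,2$, put $\alpha_j=\vartheta-\pi/2-j\vep$ and $q_j=\tan\alpha_j$. Then $\Lambda>q_0>q_1>q_2=-K$, and
\[
(\Lambda-q_j)^{-1}=\cos\vartheta\sin\vartheta-\cos^2\vartheta\,\tan(j\vep).
\]
Hence the numbers $m_j=\min_x(v_0-q_j|x|^2/2)$ satisfy $m_1>m_0$ and
\[
\frac{m_2-m_1}{m_1-m_0}=\frac{\tan2\vep-\tan\vep}{\tan\vep}=\frac{1+\tan^2\vep}{1-\tan^2\vep}.
\]
Let $b=\pi/2-\alpha_1\in(0,\pi)$. The hypothesis gives $b/(n\vep)<\tan^2\vep<1$. So we can choose $T$ with
\begin{equation}\label{T}
\frac{m_1-m_0}{n\vep-b}<T<\frac{m_2-m_1}{n\vep+b}.
\end{equation}
Let $u_0$ be a radial mollification of $v_0$. It is tame and has the same Hessian bounds. From now on we define $m_j$ using $u_0$ in place of $v_0$. If the mollification scale is small, then $u_0$ is uniformly close to $v_0$, and \eqref{T} still holds.

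{\it Step 2.~The contradiction.}
Suppose that a solution $u$ exists on $[0,T]$. It is radial, by uniqueness. Comparison with quadratic solutions (Lemma \ref{lem_comparison}) gives
\begin{equation}\label{lower}
u(x,t)-\frac{q_j}2|x|^2\geq\ell_j(t):=m_j+n\alpha_jt .
\end{equation}
Let $\ell(t)=m_1+(n\alpha_1+b)t$. By \eqref{T}, we have $\ell<\ell_2$ on $[0,T]$ and $\ell(T)<\ell_0(T)$.

Consider $m(t)=\min_x(u(x,t)-q_1|x|^2/2)$. By \eqref{speed}, the minimum is attained and $m$ is Lipschitz. For almost every $t$ we have $m'(t)=\pl_tu(x_t,t)$, where $x_t$ is any minimum point. If $m(t)<\ell_2(t)$, then $x_t\neq0$, because $u(0,t)\geq\ell_2(t)$ by \eqref{lower}. In that case $\pl_ru/r=q_1$ at $x_t$, where $r=|x|$. So $n-1$ of the eigenvalues of $D^2u(x_t,t)$ equal $q_1$, and
\[
m'(t)\leq(n-1)\alpha_1+\frac\pi2=\ell'(t).
\]
Since $m(0)=\ell(0)$ and $\ell<\ell_2$ on $[0,T]$, a continuity argument gives $m\leq\ell$ on $[0,T]$. On the other hand, $q_1<q_0$ and \eqref{lower} imply that $m(T)\geq\ell_0(T)>\ell(T)$. This is a contradiction.
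\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Take $\vep=(\pi/n)^{1/3}$, with $n$ so large that $4\vep\leq\arctan K$. Define $\Lambda$ by the relation in Theorem \ref{thm_example}. It is bounded in terms of $K$. The resulting function $u_0$ satisfies $\ld_i\ld_j\geq-K\Lambda$, and
\[
K\Lambda-1=\sqrt{(1+K^2)(1+\Lambda^2)}\,\sin2\vep\leq C(K)\,n^{-1/3}.\qedhere
\]
\end{proof}

\end{document}
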